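# The Mass-Spin Relation of Baby Skyrmions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Piette, Schroers and Zakrzewski proposed that the mass of a rapidly spinning baby Skyrmion is asymptotically a linear function of its spin. For meson mass $\mu\le1$ we prove this law and find the leading correction, which is doubly exponentially small in the spin. Near the critical frequency the soliton's tail is not governed by the linear dipole equation: the dipole strength tends to zero, and the spin diverges only as an iterated logarithm. For $\mu\le 1/2$ we show that the spinning baby Skyrmion is, up to symmetries, the unique lightest state of degree one with its spin, with no ansatz imposed. We also derive a linear law, with slope $\min(\mu,1)$, for every non-zero degree and every $\mu$.

## 1 Introduction

This paper determines how the mass $M$ of a baby Skyrmion depends on its spin $J$ when the spin is large. Piette, Schroers and Zakrzewski [1] found numerically that a baby Skyrmion can rotate without radiating at frequencies $\omega$ below the meson mass $\mu$. They observed that at $\omega=\mu$ the linearised field equation gives a tail proportional to $1/r$, so that both $M$ and $J$ diverge. By comparing the divergent integrals they arrived at the law $M\sim N+\mu J$, a relation which holds exactly for Q-lumps [2].

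Later work introduced a variational formulation at fixed frequency [3] and removed the assumption of rotational symmetry from the simulations [4,5]. These simulations support the linear law and show a second critical frequency, $\omega=1$. Existence theorems are available for static planar Skyrmions [6], but to our knowledge the mass-spin law has not been proved and its corrections have not been found.

We address three questions. How is the linear law approached? Is the symmetric soliton the lightest state with its spin? What remains of the law for other degrees and heavy mesons? With
$$\kappa=\sqrt{\mu^2-\omega^2},\qquad L=\log(1/\kappa),$$
our answers are as follows.

**(A)** *Let $0<\mu\le1$. For each $\omega\in[0,\mu]$ there is a unique decreasing hedgehog profile $f_\omega$ of least pseudo-energy, and it solves the profile equation. As $\omega$ runs through $[0,\mu)$, the spin increases continuously and strictly from $0$ to $\infty$, and $dM/dJ=\omega$. There are positive constants $N,\lambda,C_0$, depending only on $\mu$, such that as $J\to\infty$*
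$$M=N+\mu J+C_0X^{-5/2}e^{-2X}\bigl(1+O(1/X)\bigr),\qquad X=\lambda e^{\mu J/4\pi}.\tag{1.1}$$
*As $\omega\uparrow\mu$, the spin and the dipole strength $p$ satisfy*
$$J=\frac{4\pi}{\mu}\log L+\text{const}+o(1),\qquad p^2\sim\frac{8\pi^2}{\mu^2L}.\tag{1.2}$$
*As $r\to\infty$, the critical profile satisfies*
$$f_\mu=\frac{\sqrt2}{\mu r}\Bigl(\log r-\tfrac34\log\log r+\text{const}+o(1)\Bigr)^{-1/2}.\tag{1.3}$$

**(B)** *Let $0\le\omega<\mu$ and $\omega\le1/2$. Up to translations and iso-rotations, the spinning hedgehog is the unique state of least energy among all finite-energy states of degree one with the same isospin.*

Thus for $\mu\le1/2$, which includes the value $\mu^2=0.1$ of [1], formula (1.1) gives the ground state energy of the full field theory in degree one.

**(C)** *For every $\mu>0$ and every degree $d\ne0$, the infimum of the energy at isospin $J$, over Lipschitz fields equal to the vacuum outside a bounded set, is $N_d+\min(\mu,1)|J|+o(1)$ as $|J|\to\infty$, for a constant $N_d$.*

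After describing the model we derive (A) in sections 3 and 4, and (B) and (C) in section 5.

## 2 The Model

We use the units of [1]. The field $\boldsymbol\phi$ takes values in the unit sphere and the vacuum is $\mathbf n=(0,0,1)$. In polar angles,
$$\boldsymbol\phi=(\sin f\cos\Theta,\ \sin f\sin\Theta,\ \cos f),\qquad 0\le f\le\pi .$$
Put $\xi=\sin f\,\nabla\Theta$ and $\rho=\boldsymbol\phi\cdot\partial_2\boldsymbol\phi\times\partial_1\boldsymbol\phi$, so that $|\rho|\le|\nabla f||\xi|$. The degree is $\frac1{4\pi}\int\rho\,d^2x$, with the orientation chosen to give the hedgehog below degree one. The energy is $E=T+V$, where
$$V=\int\Bigl(\tfrac12|\nabla f|^2+\tfrac12|\xi|^2+\tfrac12\rho^2+\mu^2(1-\cos f)\Bigr)d^2x,$$
$$T=\tfrac12\|\dot{\boldsymbol\phi}\|^2,\qquad \|\dot{\boldsymbol\phi}\|^2=\int\Bigl(|\dot{\boldsymbol\phi}|^2+\sum_i|\dot{\boldsymbol\phi}\times\partial_i\boldsymbol\phi|^2\Bigr)d^2x .$$
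A state is a field $\boldsymbol\phi\in H^1_{\rm loc}$ together with a tangent velocity $\dot{\boldsymbol\phi}$, such that $E<\infty$.

The conserved isospin $I$ is the inner product of $\dot{\boldsymbol\phi}$ with $\boldsymbol\phi\times\mathbf n$ associated with this norm. The moment of inertia is
$$\Lambda=\|\boldsymbol\phi\times\mathbf n\|^2=\int\sin^2f\,(1+|\nabla f|^2)\,d^2x .$$
Completing the square gives
$$E=F_\omega+\omega I+\tfrac12\|\dot{\boldsymbol\phi}-\omega\,\boldsymbol\phi\times\mathbf n\|^2,\tag{2.1}$$
where $F_\omega=V-\frac12\omega^2\Lambda$ is the pseudo-energy of [3].

For $u\in[0,\pi]$ we write $s=\sin u$, $c=\cos u$ and
$$A(u)=\sqrt{1-\omega^2s^2},\qquad U(u)=\mu^2(1-c)-\tfrac12\omega^2s^2 .$$
Then
$$F_\omega=\int\Bigl(\tfrac12A(f)^2|\nabla f|^2+\tfrac12|\xi|^2+\tfrac12\rho^2+U(f)\Bigr)d^2x .\tag{2.2}$$
We always assume $0\le\omega\le\min(\mu,1)$. Thus $A$ is real, $U\ge\frac12\mu^2(1-c)^2$, and $U'=s(\mu^2-\omega^2c)>0$ on $(0,\pi)$.

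## 3 Spinning Solutions Revisited

A spinning hedgehog has $\Theta=\theta-\omega t$ and a radial profile $f$, which we take to decrease from $\pi$ to $0$. Its isospin is its spin $J=\omega\Lambda$, and its mass is $M=F_\omega+\omega J$. In terms of $\tau=\log r$, with $f'=df/d\tau$,
$$F_\omega=\pi\int\Bigl((A(f)^2+e^{-2\tau}\sin^2f)f'^2+\sin^2f+2e^{2\tau}U(f)\Bigr)d\tau ,$$
and the profile equation of [1] reads
$$\begin{aligned}&\bigl(1+(e^{-2\tau}-\omega^2)\sin^2f\bigr)f''+(e^{-2\tau}-\omega^2)\sin f\cos f\,f'^2-2e^{-2\tau}\sin^2f\,f'\\&\qquad=\sin f\cos f+e^{2\tau}U'(f).\end{aligned}\tag{3.1}$$

We study the inverse of the profile. McLeod and Troy [7] used this device for the static Skyrmion in three dimensions, and Jeong [8] showed that it leads to a convex problem there.

### 3.1 The inverse profile

Let $e^{y(u)}$ be the radius of the disc $\{f>u\}$, and let $q=-y'$. Then $F_\omega$ equals
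$$H_\omega[y]=\pi\int_0^\pi\ell\,du,\qquad \ell=\frac{A^2+s^2e^{-2y}}q+U'e^{2y}+y\sin2u .\tag{3.2}$$
We allow all non-increasing $y:(0,\pi)\to\mathbb R$, with $q$ defined almost everywhere. The last term may be replaced by the non-negative function $(y-y(\pi/2))\sin2u$. Its integral is $\int s^2d\nu$, where $\nu$ is the measure $-dy$.

Suppose that $H_\omega[y]\le C$. The monotonicity of $y$, and the Cauchy–Schwarz inequality applied to $1+c=\int_u^\pi\sin v\,dv$, give
$$\frac{2\pi(1+c)^2}{C}\le e^{2y(u)}\le\frac{C}{\pi U(u)}.\tag{3.3}$$
By Helly's theorem a minimising sequence $y_j$ has a subsequence converging pointwise to some $y$. We may also assume that $\sqrt{q_j}$ converges weakly in $L^2_{\rm loc}$ to some $m$. Since $\int_a^bm^2\le y(a)-y(b)$, we have $m^2\le q$. The integrand is convex in $(y,\sqrt q)$ and non-increasing in $q$. Mazur's and Fatou's lemmas therefore show that $y$ is a minimiser.

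To find its equation, note that
$$P:=-\ell_q\ge\frac{s^2e^{-2y}}{q^2},\qquad \ell_y=2U'k-\frac{2s^2e^{-2y}}q,\tag{3.4}$$
where $k=e^{2y}+c/(\mu^2-\omega^2c)$ is strictly decreasing in $u$. The function $\ell_y$ is integrable, and we put $Q(u)=\int_0^u\ell_y$. Varying $y$ by a constant gives $Q(\pi)=0$. Varying it by $\epsilon\int_{(u,\pi)}\eta\,d\nu$, with $\eta$ a bounded Borel function of compact support, gives
$$Q\,d\nu=Pq\,du .\tag{3.5}$$
Hence $Q=P$ almost everywhere, and $Q\ge0$.

Suppose that $Q(u_0)=0$ at an interior point. If $k(u_0+)\le0$, then $Q'<0$ to the right of $u_0$, which is impossible. If $k(u_0+)>0$, then $Q'>0$ just to the left of $u_0$, because $s^2e^{-2y}/q\le se^{-y}\sqrt Q$. This is also impossible. So $Q>0$ on $(0,\pi)$, and by (3.5) $\nu$ has no singular part.

It follows that $(y,Q)$ solves a smooth system of ordinary differential equations, with $q^2=(A^2+s^2e^{-2y})/Q$. For the inverse function $f$, the equation $Q'=\ell_y$ is (3.1). If $f$ reached $0$ or $\pi$ at a finite $\tau$, then $f'$ would vanish there because $Q$ does, and (3.1) would force $f$ to be constant. Thus $f$ solves (3.1) on the whole line, with $f'<0$, $f(-\infty)=\pi$ and $f(\infty)=0$.

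### 3.2 Uniqueness

Let $y_0$ be a minimiser and $y_1$ any competitor. Put $r_i=e^{y_i}$, $\sigma_i=q_i^{-1/2}$ and $\delta=H_\omega[y_1]-H_\omega[y_0]$. Minimality gives
$$\delta\ge H_\omega[y_0]+H_\omega[y_1]-2H_\omega[\tfrac12(y_0+y_1)].$$
Since $\frac12(q_0+q_1)\ge\sqrt{q_0q_1}$, this implies
$$\delta\ge\pi\int_0^\pi\Bigl(A^2(\sigma_1-\sigma_0)^2+s^2\Bigl(\frac{\sigma_1}{r_1}-\frac{\sigma_0}{r_0}\Bigr)^2+U'(r_1-r_0)^2\Bigr)du .$$
So the minimiser is unique. We call it $y_\omega$, its profile $f_\omega$, and the minimum $\Phi(\omega)$. Clearly $\Phi(\omega)\le\Phi(0)$.

For $\delta\le1$ we also obtain
$$\int_0^\pi\Bigl((\sigma_1-\sigma_0)^2+U'(r_1-r_0)^2\Bigr)du\le C(\omega,\mu)\,\delta .\tag{3.6}$$
This is immediate unless $\omega=1$, when $A$ vanishes at $\pi/2$. Near that point one uses (3.3) and the identity $\sigma_1-\sigma_0=r_1(\sigma_1/r_1-\sigma_0/r_0)+(r_1-r_0)\sigma_0/r_0$.

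### 3.3 Dependence on the frequency

From here until the end of section 4 we assume $\mu\le1$. For $\omega<\mu$,
$$\Lambda=2\pi\int_0^\pi(sc\,r^2+s^2\sigma^2)\,du\le2\kappa^{-2}\Phi(0),\tag{3.7}$$
since $U'\ge\kappa^2s$ and $A^2\ge\kappa^2$.

Let bars refer to a second frequency $\bar\omega<\mu$. The inequality $\Phi(\bar\omega)\le F_{\bar\omega}[f_\omega]$ can be written
$$M-\bar M\ge\bar\omega(J-\bar J)+\tfrac12(\omega-\bar\omega)^2\Lambda .\tag{3.8}$$
Adding the same inequality with the frequencies exchanged shows that $J$ is strictly increasing. Moreover
$$F_{\bar\omega}[f_\omega]-\Phi(\bar\omega)\le\tfrac12|\omega^2-\bar\omega^2|(\Lambda+\bar\Lambda),$$
so (3.6) and (3.7) show that $\Lambda$ and $J$ are continuous. Finally, (3.8) and its counterpart place $(M-\bar M)/(J-\bar J)$ between $\bar\omega$ and $\omega$. Hence
$$dM/dJ=\omega .\tag{3.9}$$

## 4 Rapidly Spinning Baby Skyrmions

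In the dipole picture of [1] the tail is $f\sim(p\kappa/2\pi)K_1(\kappa r)$, with $K_1$ the modified Bessel function. This defines $p$. For $1\ll r\ll1/\kappa$ such a tail is proportional to $1/r$, and then the cubic term in the field equation has the same order, $r^{-3}$, as the linear terms. Resonances of this kind are known to produce logarithmic corrections in semilinear elliptic equations [9]. We need to control the effect uniformly as $\kappa\to0$.

Throughout this section $\tau\ge\tau_0$ and $0\le\kappa\le\kappa_0$, where $\tau_0$ is large and $\kappa_0\le e^{-\tau_0}$ is small. Constants are independent of $\tau$ and $\kappa$.

### 4.1 The running dipole strength

By (3.3), $f^2\le Ce^{-\tau}$. Put
$$z=-f'/f>0,\qquad W^2=1+\kappa^2e^{2\tau}+\tfrac12\mu^2e^{2\tau}f^2 .$$
Since $U'(f)=\sin f\,\bigl(\kappa^2\cos f+\mu^2(1-\cos f)\bigr)$, equation (3.1) gives
$$f''/f=W^2+O\bigl(f^2(W^2+z^2)\bigr).$$
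Hence $z'=z^2-f''/f\ge\frac34z^2-2W^2$. Also $W'\le W$, because $f$ decreases.

Wherever $z\ge4W$ we have $z'\ge z^2/2\ge2z$, so $z/W$ increases. If that inequality held at one point it would therefore persist, and $z$ would blow up at a finite $\tau$. Consequently $z<4W$, and
$$f''-(1+\kappa^2e^{2\tau})f=\tfrac12\mu^2e^{2\tau}f^3(1+\varepsilon),\qquad \varepsilon=O(e^{-\tau}+\kappa^2).\tag{4.1}$$
We may assume $|\varepsilon|\le1/2$.

The decaying solution of the linear equation is $\psi=\kappa K_1(\kappa r)=e^{-\tau}b$, where
$$b(\tau)=B(\tau-L),\qquad B(v)=e^vK_1(e^v).$$
For $\kappa=0$ we put $L=\infty$ and $b=1$. The function $B$ decreases from $1$ to $0$, with $1-B(v)\le Ce^v$ and $B(v)\le Ce^{-v}$. We write
$$f=\alpha\psi,\qquad w=\frac2{\mu^2\alpha^2},\tag{4.2}$$
so that $2\pi\alpha(\tau)$ is the dipole strength measured at radius $e^\tau$.

Equation (4.1) becomes
$$(\psi^2\alpha')'=\tfrac12\mu^2e^{-2\tau}b^4\alpha^3(1+\varepsilon).$$
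The Wronskian $\psi^2\alpha'=f'\psi-f\psi'$ vanishes at infinity because $z<4W$. Integrating from $\tau$ to infinity, we obtain
$$w'(\tau)=2\int_0^\infty e^{-2v}\beta\,\Bigl(\frac{w(\tau)}{w(\tau+v)}\Bigr)^{3/2}\bigl(1+\varepsilon(\tau+v)\bigr)dv,\qquad\beta=\frac{b(\tau+v)^4}{b(\tau)^2}.\tag{4.3}$$

The kernel satisfies $0<\beta\le b(\tau)^2$ and $1-\beta\le Ce^{\tau+v-L}$. Put $\gamma(\tau)=2\int_0^\infty e^{-2v}\beta\,dv$. Like $b$, it is a fixed function of $\tau-L$. If $\chi$ is the indicator function of $\tau\le L$, then
$$|\gamma-\chi|+|b^2-\chi|\le Ce^{-|\tau-L|}.\tag{4.4}$$

We now use (4.3) three times. First, $w$ is increasing, so $0<w'\le3/2$. Since $f\le\pi$ we have $w(\tau_0)\ge1/C$, and hence $w(\tau)/w(\tau+v)\ge1/(1+Cv)$. For $\tau\le L$ we also have $\beta\ge B(v)^4$, so $w'\ge1/C$ there. Thus
$$w(\tau)\ge\min(\tau,L)/C.\tag{4.5}$$

Second, the ratio in (4.3) is $1+O(v/w)$. This gives
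$$w'=1+O(\tau^{-1}+e^{\tau-L})\quad(\tau\ge\tau_0),\qquad w'=\gamma+O(e^{L-\tau}/L)\quad(\tau\ge L).$$

Third, let $\tau\le L$ and $\Delta=w(\tau+v)-w(\tau)$. By the preceding estimates,
$$\Bigl(\frac w{w+\Delta}\Bigr)^{3/2}=1-\frac{3\Delta}{2w}+O\Bigl(\frac{v^2}{\tau^2}\Bigr),\qquad \beta\Delta=v+O\Bigl(\frac v\tau+(1+v)e^{\tau+v-L}\Bigr).$$
Here $\varepsilon=O(\tau^{-2})$ and $2\int_0^\infty ve^{-2v}dv=\frac12$, so
$$w'=\gamma-\frac3{4w}+O(\tau^{-2}+\tau^{-1}e^{\tau-L}).$$

To combine the two ranges, define
$$\Xi(w)=w+\tfrac34\log w,\qquad\Psi(w)=\log w-\frac3{4w}.$$
Using (4.4), we have for all $\tau\ge\tau_0$
$$\frac{d\,\Xi(w)}{d\tau}=w\frac{d\,\Psi(w)}{d\tau}=\gamma+O\Bigl(\frac\chi{\tau^2}+\frac{e^{-|\tau-L|}}{\min(\tau,L)}\Bigr).\tag{4.6}$$

The divergent part of the moment of inertia is described by
$$S(\tau)=\tfrac12\mu^2\int_{-\infty}^\tau e^{2v}\sin^2f(v)\,dv .$$
This function satisfies
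$$S'=\frac{b^2}w\bigl(1+O(f^2)\bigr),\qquad\Lambda=\frac{4\pi}{\mu^2}S(\infty)+2\pi\int_0^\pi s^2\sigma^2du .\tag{4.7}$$

### 4.2 The case $\omega=\mu$

We mark quantities at the critical frequency with a star, and write $a_1,a_2,\dots$ for constants depending only on $\mu$. Here $b=\gamma=\chi=1$. Integrating (4.6) and (4.7) gives
$$\Xi(w_*)=\tau+a_1+O(\tau^{-1}),\qquad S_*=\Psi(w_*)+a_2+O(\tau^{-2}).\tag{4.8}$$
The first relation, with (4.2), proves (1.3). The second shows that the moment of inertia within radius $r$ grows like $(4\pi/\mu^2)\log\log r$. The pseudo-energy is finite and positive, and we define
$$N=\Phi(\mu).$$

### 4.3 The case $\omega<\mu$

We first transfer (4.8) to $f_\omega$ at an intermediate radius. Multiply $f_*$ by a cut-off which falls linearly from $1$ at $r=1/\kappa$ to $0$ at $r=2/\kappa$. Since $f_*$ and $f_*'$ are $O(1/r)$, the resulting profile has $F_\mu\le N+C\kappa^2$ and $\Lambda\le CL$. As $F_\omega=F_\mu+\frac12\kappa^2\Lambda$, it follows that
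$$N\le F_\mu[f_\omega]\le\Phi(\omega)\le N+C\kappa^2L\le N+C\kappa .\tag{4.9}$$
Applying (3.6) at the critical frequency gives
$$\int_0^\pi\Bigl((\sigma-\sigma_*)^2+s(1-c)(r-r_*)^2\Bigr)du\le C\kappa .\tag{4.10}$$
In particular, the last integral in (4.7) differs from its finite critical value by $O(\kappa^{1/2})$.

By (4.10) there is a level $u_1\in[\kappa^{1/8},2\kappa^{1/8}]$ at which $|r-r_*|\le C\kappa^{1/4}$. Put $\tau_1=y(u_1)$ and $\tau_*=y_*(u_1)$. By (1.3), $\tau_*=L/8+O(\log L)$. Hence $\tau_1-\tau_*=O(\kappa^{1/4})$, and
$$\frac{w(\tau_1)}{w_*(\tau_*)}=b(\tau_1)^2e^{2(\tau_*-\tau_1)}=1+O(\kappa^{1/4}).$$

Integration by parts gives
$$\frac2{\mu^2}S(\tau_1)=\tfrac12r(u_1)^2\sin^2u_1+\int_{u_1}^\pi sc\,r^2du ,$$
and likewise for $S_*(\tau_*)$. On $[u_1,\pi]$ we have $|sc|\le C\kappa^{-1/4}s(1-c)$. By (4.10) and Cauchy–Schwarz, $\int s(1-c)|r^2-r_*^2|\,du\le C\kappa^{1/2}$. Since $u_1r_*(u_1)$ is bounded, we conclude that $S(\tau_1)-S_*(\tau_*)=O(\kappa^{1/4})$. Therefore (4.8) yields
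$$\Xi(w(\tau_1))=\tau_1+a_1+O(L^{-1}),\qquad S(\tau_1)=\Psi(w(\tau_1))+a_2+O(L^{-2}).\tag{4.11}$$

Now integrate (4.6) from $\tau_1$ to infinity. By (4.4), $\int_{\tau_1}^\infty\gamma\,d\tau=L-\tau_1+\text{const}+O(e^{\tau_1-L})$. So $w$ has a finite limit $w_\infty$, and
$$w_\infty+\tfrac34\log w_\infty=L+a_3+O(L^{-1}).\tag{4.12}$$
Since $p^2=8\pi^2/(\mu^2w_\infty)$, this proves the second relation in (1.2).

For $\tau\ge\tau_1$ we have $w\ge L/C$ and $f^2\le4\kappa^{1/4}$. So (4.6), (4.7) and (4.11) give
$$S(\infty)=\Psi(w_\infty)+a_2+\int_{\tau_1}^\infty\frac{b^2-\gamma}w\,d\tau+O(L^{-2}).$$
Because $0<w'\le\frac32\gamma$, we have $|1/w-1/w_\infty|\le C(1+|\tau-L|)/L^2$ in this range. Moreover $b^2-\gamma$ is a fixed function of $\tau-L$, and it decays exponentially by (4.4). The integral is therefore $\text{const}/w_\infty+O(L^{-2})$. Since $J=\omega\Lambda$ and $\omega=\mu+O(\kappa^2)$, we arrive at
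$$\frac{\mu J}{4\pi}=\log w_\infty+a_4+\frac{a_5}{w_\infty}+O(L^{-2}).\tag{4.13}$$
Together with (4.12) this proves the first relation in (1.2). In particular $J\to\infty$.

### 4.4 The mass as a function of the spin

Put $\lambda=e^{-a_4}$ and $X=\lambda e^{\mu J/4\pi}$. Then (4.13) says that $X=w_\infty+a_5+O(1/L)$, and (4.12) becomes
$$L=X+\tfrac34\log X+a_6+O(1/X).$$
Since $\mu-\omega=e^{-2L}/(\mu+\omega)$,
$$\mu-\omega=\frac{e^{-2a_6}}{2\mu}X^{-3/2}e^{-2X}\bigl(1+O(1/X)\bigr).\tag{4.14}$$

By (4.9) and (4.14), the quantity $M-\mu J=\Phi(\omega)-(\mu-\omega)J$ tends to $N$. Its derivative with respect to $J$ is $\omega-\mu$, by (3.9). Hence
$$M-N-\mu J=\int_J^\infty(\mu-\omega)\,dJ .$$
Substituting (4.14) and $dJ=4\pi\,dX/(\mu X)$ gives (1.1), with $C_0=\pi e^{-2a_6}/\mu^2$. This completes the derivation of (A).

## 5 Fields without Symmetry

For static chiral magnets, the symmetry of unit-charge minimisers was recently proved using null Lagrangians [10,11]. Here we use the level sets of $f$ and the isoperimetric inequality, as in classical symmetrisation. Level sets of a degree-one map and their winding are also used, for a different problem, in [12]. In sections 5.1 to 5.3 we assume $\omega<\mu$ and $\omega\le1/2$.

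### 5.1 A lower bound

Let $\boldsymbol\phi$ be any field of degree one with $V<\infty$. Then $\boldsymbol\phi-\mathbf n$ and $f$ belong to $H^1(\mathbb R^2)$.

The pull-back of a smooth exact two-form on the sphere has integral zero. To see this, extend its primitive to $\mathbb R^3$ with compact support, and approximate $\boldsymbol\phi-\mathbf n$ in $H^1$ by test functions. A function of $\phi_3$ with mean zero, multiplied by the area form, is exact. It follows that
$$\int\zeta(f)\,\rho\,d^2x=2\pi\int_0^\pi\zeta(u)\sin u\,du ,\tag{5.1}$$
first when $\zeta$ is a smooth function of $\cos u$, and then for all bounded Borel $\zeta$.

Define $y(u)$ by letting $\pi e^{2y(u)}$ be the area of $\{f>u\}$. This area is finite, and it is positive by (5.1). For a density $\varphi$, write
$$\langle\varphi\rangle(u)=-\frac d{du}\int_{\{f>u\}}\varphi\,d^2x .$$
For almost every $u$ we have
$$\langle1\rangle=2\pi e^{2y}q,\qquad\langle\rho\rangle=2\pi s,\qquad\langle|\nabla f|\rangle\ge2\pi e^y .$$
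The last relation follows from the coarea formula and the isoperimetric inequality.

The bracket is a limit of integrals over the sets $\{u<f\le u+\epsilon\}$, so it obeys the Cauchy–Schwarz inequality. Write $\langle|\nabla f|^2\rangle=2\pi/\tilde q$. Using $|\rho|\le|\nabla f||\xi|$, we find
$$\tilde q\le q,\qquad\langle|\xi|^2\rangle\ge2\pi s^2\tilde q,\qquad\langle\rho^2\rangle\ge2\pi s^2e^{-2y}/q .\tag{5.2}$$
We now integrate (2.2) level by level, discarding any singular parts, which are non-negative. This gives
$$F_\omega[\boldsymbol\phi]\ge G_\omega[y]:=\pi\int_0^\pi\Bigl(g(u,q)+\frac{s^2e^{-2y}}q+U'e^{2y}\Bigr)du,\tag{5.3}$$
where
$$g(u,q)=\min_{0<\tilde q\le q}\Bigl(\frac{A^2}{\tilde q}+s^2\tilde q\Bigr)=\begin{cases}A^2/q+s^2q,&q\le A/s,\\2As,&q\ge A/s.\end{cases}$$
Note that $G_\omega\le H_\omega$. Equality holds if $y$ is locally absolutely continuous and $q\le A/s$.

### 5.2 The hedgehog attains the bound

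The argument of section 3.1 applies to $G_\omega$. The bounds (3.3) hold, the integrand is convex in $(y,\sqrt q)$ and non-increasing in $q$, and (3.4) holds with $k=e^{2y}$. Thus $G_\omega$ has a minimiser. Every minimiser is locally absolutely continuous and satisfies
$$Q=\Bigl(\frac{A^2}{q^2}-s^2\Bigr)_++\frac{s^2e^{-2y}}{q^2},\qquad Q'=2U'e^{2y}-\frac{2s^2e^{-2y}}q ,$$
with $Q$ continuous and positive on $(0,\pi)$. The first equation determines $q$ continuously, so $y$ and $Q$ are $C^1$.

Put $h=e^{-y}\sqrt Q$. Then
$$(h^2)'=2U'+2qe^{-2y}(A^2/q^2-s^2)_+\ge2U',$$
and hence $h^2\ge2U$.

Suppose that $q>A/s$ on some maximal interval. There $h=se^{-2y}/q$, $hh'=U'$ and $(e^{2y})'=-2s/h$. The function
$$Z=e^{2y}-\frac{s^2}{Ah}=\frac sh\Bigl(\frac1q-\frac sA\Bigr)$$
is negative on the interval. Using $A'=-\omega^2sc/A$ and $\omega^2s^2=1-A^2$, we find
$$Z'=-\frac sh\Bigl(2+\frac cA+\frac c{A^3}-\frac{sU'}{Ah^2}\Bigr).$$
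Now $2(1+c)U-sU'=\kappa^2s^2\ge0$, so $sU'/h^2\le1+c$. The expression in brackets is therefore at least $(2A^3-A^2+c)/A^3$. For $\omega\le1/2$,
$$2A^3-A^2+c=(1-A)^2(1+2A)+1+c-2\omega^2s^2\ge\tfrac12(1+c)^2 .\tag{5.4}$$
So $Z$ decreases, and its limit at the right end of the interval is negative.

If that end is less than $\pi$, then $Z=0$ there. If it is $\pi$, then $s^2/(Ah)\to0$ because $h^2\ge2U$, and the limit of $Z$ is non-negative. Both cases give a contradiction.

Hence $q\le A/s$ everywhere, and $G_\omega[y]=H_\omega[y]$. Since $G_\omega\le H_\omega$, the function $y$ also minimises $H_\omega$, so $y=y_\omega$. With (2.1) and (5.3), every state of degree one satisfies
$$E\ge\Phi(\omega)+\omega I.\tag{5.5}$$
When $I$ equals the spin of the hedgehog, the right-hand side is its mass.

### 5.3 The case of equality

Equality in (5.5) requires $\dot{\boldsymbol\phi}=\omega\,\boldsymbol\phi\times\mathbf n$, $y=y_\omega$ and $\tilde q=q$. It also requires the discarded singular parts to vanish. Thus $f_\omega$ is the symmetric decreasing rearrangement of $f$, and the two functions have the same Dirichlet integral.

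We use the theorem of Brothers and Ziemer [13]. Suppose that a non-negative $H^1$ function has the same Dirichlet integral as its symmetric decreasing rearrangement. Suppose also that the critical points of the rearrangement with values strictly between $0$ and its supremum form a null set. Then the function is a translate of its rearrangement.

This applies because $f_\omega'<0$. After a translation, therefore, $f=f_\omega$. Equality in the last relation of (5.2) makes $\rho$ constant on almost every circle, which fixes the angular component of $\xi$ as $\sin f/r$. Equality in the second relation makes the radial component vanish. So $e^{i(\Theta-\theta)}$ is constant, and (B) is proved.

### 5.4 Arbitrary degree and meson mass

Let $d\ne0$ and $\omega_c=\min(\mu,1)$. Let $N_d\ge0$ be the infimum of $F_{\omega_c}$ over the fields specified in (C). By (2.1), $E\ge N_d+\omega_c|I|$.

For the converse, fix one of these fields, and let $|J|>\omega_c\Lambda$. We show that $\Lambda$ can be raised to $|J|/\omega_c$ with an arbitrarily small increase in $F_{\omega_c}$.

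If $\mu\le1$, insert in the vacuum region a bump $f=\epsilon\,\zeta((\mathbf x-\mathbf x_0)/R)$ with constant $\Theta$, where $\zeta\ge0$ is a fixed non-zero test function. For large $R$ this raises $\Lambda$ by an amount comparable to $\epsilon^2R^2$, and $F_\mu$ by $O(\epsilon^2+\epsilon^4R^2)$. Choose $R$ to give the required $\Lambda$, and let $\epsilon\to0$.

If $\mu>1$, choose a point where $f=\pi/2$. Such a point exists because $d\ne0$. Compose the field with a radial map, of Lipschitz constant $2$, which collapses the disc of radius $\epsilon$ to this point and is the identity beyond radius $2\epsilon$. This changes $F_1$ and $\Lambda$ by $O(\epsilon^2)$.

In the disc, keep $\Theta$ constant and let $f$ oscillate, with $|f-\pi/2|\le\epsilon$ and $f=\pi/2$ on the boundary. The integral $D=\int|\nabla f|^2$ over the disc can be given any value. The oscillation raises $\Lambda$ by $(1+O(\epsilon^2))D+O(\epsilon^2)$. It raises $F_1$ by only $O(\epsilon^2(1+D))$, since $A^2=\cos^2f$. Choose $D$ to give the required $\Lambda$, and let $\epsilon\to0$.

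In either case, rotating the new field at frequency $\pm\omega_c$ gives a state with $I=J$ and $E=F_{\omega_c}+\omega_c|J|$. The original field can be chosen with $F_{\omega_c}$ arbitrarily close to $N_d$. This proves (C).

## 6 Conclusion

The linear mass-spin law of [1] holds for $\mu\le1$, and its intercept is the pseudo-energy of the critical profile. The approach to it is non-linear. A dipole of fixed strength would give a spin proportional to $\log(1/\kappa)$ and a singly exponential correction. In fact the mesons' self-interaction screens the dipole, the spin grows like $\log\log(1/\kappa)$, and the correction is doubly exponential. The coefficient $4\pi/\mu$ and the power $5/2$ are determined by the tail alone. The core enters (1.1) through $N$, $\lambda$ and $C_0$, which we have not evaluated.

For $\mu>1$ the asymptotic slope of the least energy is $1$ rather than the meson mass, because spin is stored more cheaply in short-wavelength ripples inside the soliton. This is consistent with the second critical frequency found in [3,4,5].

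For $\mu\le1/2$ the hedgehog is the ground state at every spin. For $1/2<\mu\le1$ we have proved (1.1) only for the hedgehog branch, since (5.4) fails when $\omega>1/2$. Whether the hedgehog remains the ground state at those frequencies is not settled here.

## References

[1] B.M.A.G. Piette, B.J. Schroers and W.J. Zakrzewski, *Dynamics of baby Skyrmions*, Nucl. Phys. B 439 (1995) 205.

[2] R.A. Leese, *Q-lumps and their interactions*, Nucl. Phys. B 366 (1991) 283.

[3] D. Harland, J. Jäykkä, Ya. Shnir and M. Speight, *Isospinning hopfions*, J. Phys. A 46 (2013) 225402.

[4] R.A. Battye and M. Haberichter, *Isospinning baby Skyrmion solutions*, arXiv:1309.3907.

[5] A. Halavanau and Ya. Shnir, *Isorotating baby Skyrmions*, arXiv:1309.4318.

[6] F. Lin and Y. Yang, Comm. Pure Appl. Math. 57 (2004) 1332; J. Li and X. Zhu, Math. Z. 268 (2011) 305.

[7] J.B. McLeod and W.C. Troy, *The Skyrme model for nucleons under spherical symmetry*, Proc. Roy. Soc. Edinburgh A 118 (1991) 271.

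[8] U. Jeong, *Stable soliton resolution for the corotational Skyrme model*, arXiv:2611.05352.

[9] L. Véron, *Comportement asymptotique des solutions d'équations elliptiques semi-linéaires dans $\mathbb R^N$*, Ann. Mat. Pura Appl. 127 (1981) 25.

[10] G. Di Fratta, C.B. Muratov, T.M. Simon and V.V. Slastikov, *Uniqueness and radial symmetry of magnetic skyrmions*, arXiv:2611.02141.

[11] X. Duan, *Symmetry and uniqueness of degree −1 minimizers of a chiral magnetic energy*, arXiv:2610.39651; X. Li, *Global minimality and local stability of chiral skyrmions*, arXiv:2611.35580.

[12] H. Ammari and J. Qiu, *On the Dirac Faber-Krahn conjecture*, arXiv:2610.08665.

[13] J.E. Brothers and W.P. Ziemer, *Minimal rearrangements of Sobolev functions*, J. Reine Angew. Math. 384 (1988) 153.
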